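\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\bs}{\mathbf s}
\newcommand{\ang}{\measuredangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}

\title{\bf Angular values of autonomous linear dynamical systems:
Coincidence and sharp spectral bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

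\begin{document}
\maketitle

\begin{abstract}
Angular values measure how fast an $s$-dimensional subspace of $\R^d$ can
turn, on average, under linear dynamics. Beyn, Froyland and H\"uls defined
eight types. They proved that these agree for a single matrix if $s=1$ and
each nonreal eigenvalue is simple and shares its modulus only with its
conjugate. We remove both restrictions and express the common value by a
Haar integral. Angular values and angular spectra turn out to be upper
semicontinuous in the matrix. The second part of the paper asks how large an
angular value can be for prescribed eigenvalues. For lines and hyperplanes we
find the optimal bound for every spectrum. In general we obtain a bound by a
sum of $\min(s,d-s)$ eigenvalue arguments. It is optimal when these arguments
are equal. For generic spectra it is not optimal once two of its terms are
nonzero, and we determine the order of the gap.
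\end{abstract}

\section{Introduction}\label{sec1}
This paper studies the rotation of subspaces under the autonomous system
\begin{equation}\label{system}
u_{n+1}=Au_n,\qquad n\ge0,\qquad A\in\mathrm{GL}(\R^d).
\end{equation}
Write $\cG(s,d)$ for the set of $s$-dimensional subspaces of $\R^d$ and
$\ang(V,W)\in[0,\frac\pi2]$ for the largest principal angle. In $n$ steps a
subspace $V$ accumulates the angle
\begin{equation}\label{sum}
a_n(V)=\sum_{j=1}^n\ang(A^{j-1}V,A^jV).
\end{equation}
Beyn, Froyland and H\"uls \cite{BFH} maximize $\frac1na_n(V)$ over $V$ and let
$n\to\infty$. One may do this in either order, with upper or lower limits, and
with or without uniformity in the initial time. This yields eight
\emph{angular values}, which can differ for nonautonomous systems.

Their main result \cite[Theorem 5.7]{BFH} concerns $s=1$ and assumes that
\begin{equation}\label{oldhyp}
\text{each nonreal eigenvalue $\lambda$ is simple, and no eigenvalue except
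$\lambda,\bar\lambda$ has modulus $|\lambda|$.}
\end{equation}
Then the eight values agree. Their common value $\theta_1(A)$ is the largest
of the values on the spectral subspaces of constant modulus. Unless $A$ has a
pair $\pm\lambda$ of real eigenvalues, it satisfies
\begin{equation}\label{oldbound}
\theta_1(A)\le\max_{\lambda\in\sigma(A)}\varphi(\lambda),\qquad
\varphi(\lambda):=\min(|\arg\lambda|,\pi-|\arg\lambda|).
\end{equation}
Outside \eqref{oldhyp} they treat direct sums of rotations and leave the
general case open.

Two examples, both covered by Section \ref{sec4}, show what can change. Let
$T_\varphi$ be the plane rotation by $\varphi\in(0,\frac\pi4]$. The matrix
$\diag(T_\varphi,-1)$ has $\theta_1=\frac\pi2$, so \eqref{oldbound} fails
without \eqref{oldhyp}. The matrix $\diag(T_\varphi,2T_\varphi)$ has
$\theta_1=\theta_2=\varphi$. No similarity transformation increases its first
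angular value, but suitable ones bring the second arbitrarily close to
$2\varphi$.

The closest later work is due to Beyn and H\"uls. In \cite{BH23} they reduce
outer angular values, and inner ones for $s=1$, to subspaces that split along
the dichotomy spectrum. In \cite{BH24} they derive an integral formula in
continuous time for rationally independent frequencies. They also prove upper
semicontinuity for a $2\times2$ family in discrete time and a $4\times4$ family
in continuous time. The angular spectrum is introduced in \cite{BH25} and used
numerically in \cite{BH26}. Its upper semicontinuity is known for the
$2\times2$ family, and \cite{BH25} notes that a general proof is missing. To
our knowledge, neither the coincidence of the eight values nor an optimal
spectral bound has been established for general matrices.

Several of our tools come from elsewhere. Ferraiol, Patr\~ao and Seco
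\cite[Theorem 4.3]{FPS} describe the recurrent set of a linear map on a flag
manifold through the Jordan decomposition. This is the set $\cR$ used below.
The passage from maximal averages to invariant measures is standard in ergodic
optimization \cite{J}. Measuring angles by sign changes of linear functionals
is Crofton's method. For single solutions of differential equations, Sergeev
\cite{S12,S13} has related mean angular velocities to the frequency of zeros
and to the imaginary parts of eigenvalues. The case $s=1$ of Proposition
\ref{upper} is a discrete relative of his results.

Our results are as follows. Theorem \ref{main1} shows that the eight values
agree for every $A$ and every $s$, and gives a formula for their common value
$\theta_s(A)$. Theorem \ref{spec} describes the angular spectrum and proves its
upper semicontinuity in $A$. For autonomous systems this answers the
semicontinuity questions of \cite[Outlook]{BFH} and \cite{BH25}. Theorem
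\ref{main2} concerns the supremum $\Theta_s$ of $\theta_s$ over all matrices
with given eigenvalues. It equals $\frac\pi2$ if two eigenvalues of equal
modulus lie on opposite sides of the imaginary axis. Otherwise
\[
\Theta_s\le\min\Big(\varphi_1+\dots+\varphi_m,\frac\pi2\Big),
\qquad m=\min(s,d-s),
\]
where $\varphi_1\ge\varphi_2\ge\dots$ are the numbers $\varphi(\lambda)$ of the
conjugate pairs. Equality holds if $\varphi_1=\dots=\varphi_m$, and hence
always for $m=1$. One might expect equality for every spectrum, but this is
false. For generic spectra and fixed $m\ge2$, the difference
$\varphi_1+\dots+\varphi_m-\Theta_s$ has the exact order $\varphi_1\varphi_2$.

\section{Angles of subspaces}\label{sec2}
The angle $\ang$ is a metric on the compact manifold $\cG(s,d)$
\cite[Proposition 2.3]{BH24}. With $P_V$ the orthogonal projector onto $V$, one
has \cite[Propositions 2.3 and 2.5]{BFH}
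\begin{equation}\label{maxmin}
\ang(V,W)=\max_{0\ne v\in V}\ \min_{0\ne w\in W}\ang(v,w),\qquad
\sin\ang(V,W)=\|P_V-P_W\|.
\end{equation}
Here $\ang(v,w)$ is the angle between the lines spanned by $v$ and $w$. The
angle between the vectors themselves is denoted by $\gamma(v,w)\in[0,\pi]$.
A \emph{Pl\"ucker vector} of $V$ is the exterior product of a basis of $V$.
We put $\T=\R/\pi\Z$, and $d\alpha$ denotes the Haar probability measure on a
power of $\T$.

\begin{lemma}\label{angles}
\begin{enumerate}[(i)]
\item If $V=C\oplus L$, $W=C\oplus L'$ and $Q=I-P_C$, then
$\ang(V,W)=\ang(QL,QL')$.
\item If $w,w'$ are Pl\"ucker vectors of $V,W$, then
$\ang(V,W)\le\gamma(w,w')$.
\item If $\xi$ is a standard Gaussian vector and $w,w'\neq0$, then
$\gamma(w,w')=\pi\,\PP(\langle\xi,w\rangle\langle\xi,w'\rangle<0)$.
\item Let $v(\alpha)=u\cos\alpha+u'\sin\alpha$ with $u,u'$ linearly independent,
and let $0\le\varphi<\pi$. Then
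$\int_\T\gamma(v(\alpha),v(\alpha+\varphi))\,d\alpha=\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) follows from \eqref{maxmin} and $P_V=P_C+P_{QL}$. For (ii), the
number $|\cos\gamma(w,w')|$ is the product of the cosines of all principal
angles, so it is at most $\cos\ang(V,W)$. For (iii), the projection of $\xi$
onto a plane containing $w,w'$ has uniformly distributed direction. Finally,
$\langle\xi,v(\alpha)\rangle$ is almost surely a nonzero multiple of some
$\cos(\alpha-\alpha_0)$. It changes sign between $\alpha$ and $\alpha+\varphi$
for a fraction $\varphi/\pi$ of all $\alpha$. Thus (iii) implies (iv).
\end{proof}

\section{Angular values of an arbitrary matrix}\label{sec3}
\subsection{Definitions and the Jordan decomposition}
For \eqref{system}, Definition 3.1 of \cite{BFH} reads as follows.
\begin{definition}
The upper inner and outer angular values and their uniform versions are
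\begin{align*}
\bar\theta_s&=\limsup_{n}\sup_V\tfrac1na_n(V),&
\bar\theta_{[s]}&=\limsup_n\sup_V\sup_{k\ge0}\tfrac1na_n(A^kV),\\
\hat\theta_s&=\sup_V\limsup_n\tfrac1na_n(V),&
\hat\theta_{[s]}&=\sup_V\limsup_n\sup_{k\ge0}\tfrac1na_n(A^kV),
\end{align*}
where $V$ ranges over $\cG(s,d)$. The four lower values arise on replacing
$\limsup$ by $\liminf$ and $\sup_k$ by $\inf_k$.
\end{definition}
All eight values clearly lie between
\begin{equation}\label{sandwich}
\sup_V\liminf_n\inf_{k\ge0}\tfrac1na_n(A^kV)\qquad\text{and}\qquad
\limsup_n\max_V\tfrac1na_n(V).
\end{equation}

Let $E$ act as $\lambda/|\lambda|$ on the complex generalized eigenspace of each
eigenvalue $\lambda$ of $A$, and put $B=E^{-1}A$. Then $E$ and $B$ are real and
commute. The eigenvalues of $B$ are the moduli $r=|\lambda|>0$. We write $X_r$
for the generalized eigenspace of $B$ at $r$ and $Y_r=\ker(B-rI)$. Thus $X_r$ is
the spectral subspace of $A$ for the circle $|\lambda|=r$, while $Y_r$ is spanned
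by the real and imaginary parts of the corresponding eigenvectors.

The closure $G$ of $\{E^n:n\in\Z\}$ is a compact abelian group, with Haar
probability measure $dg$. Define
\begin{equation}\label{omega}
\cR=\{V\in\cG(s,d):BV=V\},\qquad \omega(V)=\int_G\ang(gV,gEV)\,dg .
\end{equation}
The function $\omega$ is continuous. A \emph{type} is a family $\bs=(s_r)$ of
integers with $0\le s_r\le\dim X_r$ and $\sum_rs_r=s$. Let $\cM_\bs$ consist of
all sums $\bigoplus_rV_r$ with $V_r\subseteq X_r$ and $\dim V_r=s_r$; these are
the trace spaces of \cite{BH23}. The set $\cM_\bs$ is compact and invariant under
$A$, $B$ and $E$. Every $B$-invariant subspace splits along the $X_r$, so $\cR$
is the union of the sets $\cR_\bs=\cR\cap\cM_\bs$.

\begin{lemma}\label{limit}
\begin{enumerate}[(i)]
\item For every $V\in\cG(s,d)$ the limit $V^\infty=\lim_nB^nV$ exists and lies
in $\cR$.
\item Every $\cR_\bs$ is nonempty, compact and connected.
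\end{enumerate}
\end{lemma}
\begin{proof}
(i) The eigenvalues of $\bigwedge^sB$ are positive. Hence a Pl\"ucker vector of
$B^nV$ is a finite sum $\sum\rho^nn^kw_{\rho,k}$ with $\rho>0$. The nonzero term
with lexicographically largest $(\rho,k)$ dominates, so the line spanned by the
sum converges. The Pl\"ucker map embeds the compact space $\cG(s,d)$, so $B^nV$
converges too. The limit is fixed by $B$.

(ii) We use the standard argument for invariant flags. For a real nilpotent map
$N$, the space of complete $N$-invariant flags is nonempty and compact. Taking
the first member of a flag maps it onto the projective space of $\ker N$, which
is connected. The fibers are flag spaces of the same kind in one dimension less,
and are connected by induction. By compactness the whole flag space is
connected. Every invariant subspace belongs to such a flag, so the invariant
subspaces of a given dimension form a nonempty compact connected set. Apply this
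to $N=B-rI$ on each $X_r$.
\end{proof}

\subsection{Coincidence of all angular values}
\begin{proposition}\label{averages}
\begin{enumerate}[(i)]
\item For every $V$ we have $\frac1na_n(A^kV)\to\omega(V^\infty)$ as
$n\to\infty$, uniformly in $k\ge0$.
\item Every $A$-invariant probability measure $\mu$ on $\cG(s,d)$ satisfies
$\int\ang(V,AV)\,d\mu=\int\omega(V^\infty)\,d\mu$.
\item If $\cM$ is $\cG(s,d)$ or one of the sets $\cM_\bs$, then
$\lim_n\max_{\cM}\frac1na_n=\max_{\cM\cap\cR}\omega$. The same holds with minima
in place of maxima.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We have $A^jV=E^jB^jV$ and $A^jV^\infty=E^jV^\infty$. Since $G$ is compact,
it acts equicontinuously, and so $\eps_j=\ang(A^jV,E^jV^\infty)\to0$. The
triangle inequality gives
\[
|a_n(A^kV)-a_n(E^kV^\infty)|\le2\sum_{j=k}^{k+n}\eps_j=o(n)
\]
uniformly in $k$. Moreover, $a_n(E^kV^\infty)$ is a Birkhoff sum of the continuous
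function $g\mapsto\ang(gV^\infty,gEV^\infty)$ under translation by $E$ on $G$.
This translation is uniquely ergodic, so the averages converge uniformly to the
Haar integral \cite[Section 6.5]{W}.

(ii) Invariance gives $\int\ang(V,AV)\,d\mu=\int\frac1na_n\,d\mu$. Now use (i) and
dominated convergence.

(iii) By (i), the lower limit is at least $\max_{\cM\cap\cR}\omega$. Let
$V_n\in\cM$ maximize $a_n$, and put $\mu_n=\frac1n\sum_{j=0}^{n-1}\delta_{A^jV_n}$.
Pass to a subsequence that realizes the upper limit and along which $\mu_n$
converges weakly. The limit $\mu$ is an invariant measure on $\cM$, and the upper
limit equals $\int\ang(V,AV)\,d\mu$. Since $V^\infty\in\cM\cap\cR$ for $V\in\cM$,
(ii) bounds this integral by $\max_{\cM\cap\cR}\omega$. Minima are handled in
the same way.
\end{proof}

Our first main theorem follows.

\begin{theorem}\label{main1}
For every $A\in\mathrm{GL}(\R^d)$ and $1\le s\le d$, the eight angular values
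coincide. Their common value is
\begin{equation}\label{formula}
\theta_s(A)=\max_{V\in\cR}\int_G\ang(gV,gEV)\,dg=\max_\mu\int\ang(V,AV)\,d\mu(V),
\end{equation}
where $\mu$ ranges over the $A$-invariant probability measures on $\cG(s,d)$.
For $s=1$,
\begin{equation}\label{block}
\theta_1(A)=\max_r\theta_1(A|_{Y_r})=\max_r\theta_1(A|_{X_r}),
\end{equation}
where the subspaces carry the inner product of $\R^d$.
\end{theorem}
\begin{remark}
Formula \eqref{block} extends the reduction in \cite[Theorem 5.7]{BFH} to all
matrices and shows that $\theta_1$ depends only on eigenvalues and eigenvectors.
It also yields the Blocking Lemma for the three uniform values left open in
\cite[Remark 5.6]{BFH}.
\end{remark}
\begin{proof}
By Proposition \ref{averages}(i) and (iii), both numbers in \eqref{sandwich}
equal $\max_\cR\omega$. By (ii), no invariant measure gives a larger integral.
For $V\in\cR$, the image of $dg$ under $g\mapsto gV$ is $A$-invariant and gives
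the integral $\omega(V)$. This proves \eqref{formula}. For $s=1$ the set $\cR$
consists of the lines contained in some $Y_r$. Hence $\theta_1(A)$ is the average
angle along the orbit of such a line. Since restriction to an invariant subspace
cannot increase $\theta_1$, we obtain \eqref{block}.
\end{proof}

\subsection{The angular spectrum and perturbations}
The angular spectrum $\Sigma_s(A)$ of \cite{BH25} is the closure of the set of all
accumulation points of the sequences $\frac1na_n(V)$, $V\in\cG(s,d)$.

\begin{theorem}\label{spec}
The angular spectrum is the finite union of the compact intervals
$\omega(\cR_\bs)$, some of which may be points. For every $\eps>0$, all $A'$
sufficiently close to $A$ satisfy
\[
\Sigma_s(A')\subseteq\Sigma_s(A)+[-\eps,\eps].
\]
In particular, $\theta_s=\max\Sigma_s$ is upper semicontinuous on
$\mathrm{GL}(\R^d)$.
\end{theorem}
\begin{proof}
The first claim follows from Proposition \ref{averages}(i) and Lemma
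\ref{limit}(ii). By Proposition \ref{averages}(iii) we can fix $n$ such that, for
every type, $\frac1na_n$ maps $\cM_\bs$ into
$\omega(\cR_\bs)+[-\frac\eps2,\frac\eps2]$.

Let $\Pi_r$ be the spectral projector of $A$ onto $X_r$. For $A'$ near $A$, let
$\Pi_r'$ be the spectral projector of $A'$ for its eigenvalues near the circle
$|\lambda|=r$. Then $S=\sum_r\Pi_r'\Pi_r$ tends to $I$ as $A'\to A$ and maps $X_r$
onto the range of $\Pi_r'$. Thus the sets $S\cM_\bs$ are $A'$-invariant, and they
cover the set $\cR$ belonging to $A'$.

Write $a_n'$ for the sum \eqref{sum} of $A'$. By uniform continuity, if $A'$ is
close enough to $A$, then $\frac1na_n'$ maps $S\cM_\bs$ into the interval
$\omega(\cR_\bs)+[-\eps,\eps]$. For $V\in S\cM_\bs$, the number
$\frac1{kn}a'_{kn}(V)$ is a mean of $k$ points of this interval. Its limit as
$k\to\infty$ lies in the interval too, and these limits exhaust $\Sigma_s(A')$.
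\end{proof}

\section{Optimal bounds in terms of eigenvalues}\label{sec4}
From now on $1\le s\le d-1$ and $m=\min(s,d-s)$. The best bound on $\theta_s(A)$
that uses only the eigenvalues is
\[
\Theta_s(A)=\sup\{\theta_s(A'):A'\in\mathrm{GL}(\R^d)\text{ has the same
characteristic polynomial as }A\}.
\]
We call the spectrum \emph{two-sided} if it contains $\lambda,\eta$ with
$|\lambda|=|\eta|$ and $\operatorname{Re}\lambda<0<\operatorname{Re}\eta$, and
\emph{one-sided} otherwise. List the numbers $\varphi(\lambda)$ from
\eqref{oldbound} for the eigenvalues with $\operatorname{Im}\lambda>0$, with
algebraic multiplicity, as $\varphi_1\ge\varphi_2\ge\dots$. Continue the list by
zeros, and set
\[
\Phi=\sum_{j\le m}\varphi_j,\qquad\Phi_2=\sum_{i<j\le m}\varphi_i\varphi_j .
\]
For a one-sided spectrum, multiply $E$ on each $X_r$ by a sign so that all its
eigenvalues have nonnegative real part. The resulting matrix $E_+$ is
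diagonalizable over $\mathbb C$, and its eigenvalues are the $e^{\pm i\varphi_j}$
and $1$. Since elements of $\cR$ split along the $X_r$, we have
\begin{equation}\label{Eplus}
A^nV=E^nV=E_+^nV\qquad\text{for }V\in\cR.
\end{equation}

\subsection{The upper bound}
\begin{proposition}\label{upper}
If the spectrum is one-sided, then $\theta_s(A)\le\Phi$.
\end{proposition}
\begin{proof}
Write $E_+=e^K$, where $K$ is real and diagonalizable over $\mathbb C$ with
eigenvalues $\pm i\varphi_j$ and $0$. Let $w$ be a Pl\"ucker vector of $V\in\cR$.
Then $w(t)=(\bigwedge^se^{tK})w$ is a trigonometric sum. Each of its frequencies
is a sum of $s$ of the $d$ numbers $\pm\varphi_j,0$. It is also minus the sum of
the other $d-s$ numbers, so its modulus is at most $\Phi$.

For a standard Gaussian vector $\xi$ put $f(t)=\langle\xi,w(t)\rangle$. Let $N_n$
count the $j\in\{1,\dots,n\}$ with $f(j-1)f(j)<0$. By \eqref{Eplus} and Lemma
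\ref{angles}(ii),(iii),
\begin{equation}\label{crofton}
a_n(V)\le\pi\,\EE N_n .
\end{equation}
We bound $N_n$ for fixed $\xi$ by a classical zero count. If $f$ is constant, then
$N_n=0$. Otherwise let $c\cos(\nu t+\tau)$ be the term of highest frequency in
$f$, where $c>0$ and $0<\nu\le\Phi$. For a sufficiently large $k$,
\[
c^{-1}\nu^{-4k}f^{(4k)}(t)=\cos(\nu t+\tau)+e(t),\qquad
|e|<\tfrac12,\quad|e'|<\tfrac\nu2\quad\text{on }\R.
\]
This function can vanish only on the intervals where
$|\cos(\nu t+\tau)|<\frac12$, and it is strictly monotone on each of them. So it
has at most $\nu n/\pi+2$ zeros in $[0,n]$. Rolle's theorem gives
$N_n\le\nu n/\pi+2+4k$. Hence $\limsup_nN_n/n\le\Phi/\pi$ for every $\xi$. Since
$N_n/n\le1$, Fatou's lemma and \eqref{crofton} yield $\omega(V)\le\Phi$.
\end{proof}

\subsection{Matrices with large angular values}
We begin with normal matrices.
\begin{proposition}\label{normal}
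If $A$ is normal, then $\theta_s(A)=\varphi_1$ for a one-sided spectrum and
$\theta_s(A)=\frac\pi2$ for a two-sided one.
\end{proposition}
\begin{proof}
Here $E$ is orthogonal and $B$ is symmetric, so $\omega(V)=\ang(V,EV)$. In the
one-sided case $v^\top E_+v\ge\cos\varphi_1$ for all unit vectors $v$. Thus
$\theta_s(A)\le\varphi_1$ by \eqref{maxmin} and \eqref{Eplus}. Also, some $X_r$
contains a vector $v$ with $\ang(v,Ev)=\varphi_1$. In the two-sided case the form
$v^\top Ev$ takes both signs on some $X_r$, so $X_r$ contains a vector $v$ with
$\ang(v,Ev)=\frac\pi2$.

In either case $\Span(v,Ev)^\perp$ is $B$-invariant and has dimension at least
$d-2\ge s-1$. Choose a $B$-invariant subspace $V'$ of it of dimension $s-1$. Then
$V=\Span(v)\oplus V'$ lies in $\cR$. Since $Ev\perp V'$, formula \eqref{maxmin}
gives $\ang(V,EV)\ge\ang(v,Ev)$.
\end{proof}

To exceed $\varphi_1$ we use similarity transformations that degenerate. Let
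$\ell$ be the number of nonzero terms among $\varphi_1,\dots,\varphi_m$, and assume
$\ell\ge1$. Put $\varphi=(\varphi_1,\dots,\varphi_\ell)$ and
\[
c(\alpha)=(1,\cot\alpha_1,\dots,\cot\alpha_\ell)^\top,\qquad\alpha\in\T^\ell .
\]
\begin{proposition}\label{degenerate}
Let $\nu$ be a probability measure on $\T^\ell$ that is invariant under translation
by $\varphi$. Let $L$ be a real matrix with $\ell+1$ columns such that
$Lc(\alpha)$ is defined and nonzero for $\nu$-almost every $\alpha$. Then
\begin{equation}\label{lowerint}
\Theta_s(A)\ge\int\ang\big(Lc(\alpha),Lc(\alpha+\varphi)\big)\,d\nu(\alpha).
\end{equation}
\end{proposition}
\begin{proof}
Realize the eigenvalues of $A$ by
$A_0=\diag(\pm r_1T_{\varphi_1},\dots,\pm r_\ell T_{\varphi_\ell},A_1)$, where $A_1$
has size $d-2\ell$. We can arrange that $A_1$ has an invariant subspace $W$ of
dimension $s-\ell$. Indeed, if $\ell=m$, then $s-\ell$ is $0$ or $d-2\ell$. If
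$\ell<m$, the remaining eigenvalues are real and we take $A_1$ diagonal.

Denote the coordinates in the $j$-th plane by $(x_j,y_j)$. Let
$U(\alpha)\subseteq\R^{2\ell}$ be the sum of the lines spanned by
$(x_j,y_j)=(\cos\alpha_j,\sin\alpha_j)$. Then $A_0$ maps $U(\alpha)\oplus W$ to
$U(\alpha+\varphi)\oplus W$. Take $S\in\mathrm{GL}(\R^{2\ell})$ and conjugate $A_0$ by
$\diag(S,I)$. The image of $\nu$ under $\alpha\mapsto SU(\alpha)\oplus W$ is
invariant for the conjugated matrix. So \eqref{formula} and Lemma
\ref{angles}(i) give
\begin{equation}\label{withS}
\Theta_s(A)\ge\int\ang(SU(\alpha),SU(\alpha+\varphi))\,d\nu(\alpha).
\end{equation}

The right side of \eqref{lowerint} depends only on $L^\top L$, so we may assume that
$L$ is square. By approximation and dominated convergence we may also assume that
it is invertible. Define $S_0:\R^{2\ell}\to\R^{\ell+1}$ by
$S_0(x,y)=(-\sum_jx_j,y_1,\dots,y_\ell)$. If all $\sin\alpha_j\ne0$, then $S_0$ maps
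$U(\alpha)$ bijectively onto the hyperplane $c(\alpha)^\perp$. Hence $L^{-\top}S_0$
maps it bijectively onto $(Lc(\alpha))^\perp$.

Regard $\R^{\ell+1}$ as a subspace of $\R^{2\ell}$ and let invertible matrices $S$
tend to $L^{-\top}S_0$. Then $SU(\alpha)$ tends to this hyperplane of
$\R^{\ell+1}$. By \eqref{maxmin}, two hyperplanes make the same angle as their
normals. Dominated convergence in \eqref{withS} gives \eqref{lowerint}.
\end{proof}

The following estimate is proved in Supplementary materials \ref{appI}.
\begin{lemma}\label{cauchy}
Let $\Phi\le\frac12$, let $\nu$ be Haar measure, and let
$Lc(\alpha)=(\sum_j\varphi_j\cot\alpha_j,\,1)^\top$. Then the integral in
\eqref{lowerint} is at least $\Phi-21\Phi_2$.
\end{lemma}

\subsection{The nonresonant case}
We call the spectrum \emph{nonresonant} if the eigenvalues are simple, only
conjugate eigenvalues have equal modulus, and $\pi$ and the nonzero $\varphi_j$ are
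linearly independent over $\mathbb Q$. Such a spectrum is one-sided. Almost every
matrix is nonresonant, because simple eigenvalues depend submersively on the
matrix.

In this case each $X_r$ is a line or a plane. On the plane belonging to
$\varphi_j$ choose a basis $u_j,u_j'$ in which $A$ is a multiple of $T_{\varphi_j}$,
and put $v_j(t)=u_j\cos t+u_j'\sin t$. For a type $\bs$, let $J$ index the planes
with $s_r=1$, and let $W$ be the sum of the $X_r$ with $s_r=\dim X_r$. Then
$|J|\le m$, and $\cR_\bs=\cM_\bs$ is the torus of subspaces
\begin{equation}\label{torus}
V_\bs(\alpha)=W\oplus\bigoplus_{j\in J}\Span v_j(\alpha_j),\qquad\alpha\in\T^J .
\end{equation}
The matrix $A$ acts on it as the translation by $\varphi_J=(\varphi_j)_{j\in J}$.

\begin{proposition}\label{generic}
If the spectrum of $A$ is nonresonant, then $\theta_s$ is continuous at $A$, and
\begin{equation}\label{genformula}
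\theta_s(A)=\max_\bs\int_{\T^J}
\ang\big(V_\bs(\alpha),V_\bs(\alpha+\varphi_J)\big)\,d\alpha .
\end{equation}
\end{proposition}
\begin{proof}
The translations are uniquely ergodic, so \eqref{genformula} follows from Theorem
\ref{main1}. The tori \eqref{torus} persist for nearby matrices and vary
continuously, and their Haar measures remain invariant. By \eqref{formula}, the
right side of \eqref{genformula} is therefore a continuous lower bound for
$\theta_s$ near $A$. Upper semicontinuity comes from Theorem \ref{spec}.
\end{proof}

The next lemma says that two independent rotations can never add up without loss,
whatever the geometry. Its proof is in Supplementary materials \ref{appII}.
\begin{lemma}\label{gap}
Let $u_1,u_1',u_2,u_2'$ be linearly independent vectors in a Euclidean space. Put
$v_j(t)=u_j\cos t+u_j'\sin t$ and $V(\alpha)=\Span(v_1(\alpha_1),v_2(\alpha_2))$.
Then every $\varphi\in(0,\frac\pi2]^2$ satisfies
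\[
\int_{\T^2}\ang(V(\alpha),V(\alpha+\varphi))\,d\alpha
\le\varphi_1+\varphi_2-10^{-4}\varphi_1\varphi_2 .
\]
\end{lemma}

\subsection{Sharpness of the bound}
Our second main theorem combines the results of this section.

\begin{theorem}\label{main2}
Let $A\in\mathrm{GL}(\R^d)$ and $1\le s\le d-1$. If the spectrum is two-sided, then
$\Theta_s(A)=\frac\pi2$. If it is one-sided, then the following holds.
\begin{enumerate}[(a)]
\item $\max(\varphi_1,\Phi-21\Phi_2)\le\Theta_s(A)\le\min(\Phi,\frac\pi2)$.
\item If the nonzero numbers among $\varphi_1,\dots,\varphi_m$ are equal, then
$\Theta_s(A)=\min(\Phi,\frac\pi2)$.
\item If $m\ge2$ and the spectrum is nonresonant, then
\[
10^{-4}\varphi_1\varphi_2\le\Phi-\Theta_s(A)\le21\tbinom m2\varphi_1\varphi_2 .
\]
\end{enumerate}
For $s=1$ and $s=d-1$, and for every spectrum, the supremum $\Theta_s(A)$ is attained
by the normal matrices with the eigenvalues of $A$.
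\end{theorem}
\begin{remark}
For $s=1$ this shows that \eqref{oldbound} holds for all matrices with given
eigenvalues whenever the spectrum is one-sided, and that it is optimal.
Multiplicities, Jordan blocks and equal moduli are allowed. Under \eqref{oldhyp}, a
spectrum is two-sided exactly when it contains a real pair $\pm\lambda$, so we
recover the bound of \cite{BFH}. By (b), among one-sided spectra with a given
$\varphi_1$ the optimal bound is $\min(m\varphi_1,\frac\pi2)$.
\end{remark}
\begin{proof}
Propositions \ref{upper} and \ref{normal} give the two-sided case, the last
assertion, and $\varphi_1\le\Theta_s(A)\le\min(\Phi,\frac\pi2)$. This also settles
the case $\Phi=0$, so let $\Phi>0$.

(a) For $\Phi\le\frac12$, use Proposition \ref{degenerate} and Lemma \ref{cauchy}.
For $\Phi>\frac12$ we have
\[
2\Phi_2=\sum_{j\le m}\varphi_j(\Phi-\varphi_j)\ge\Phi(\Phi-\varphi_1)
\ge\tfrac12(\Phi-\varphi_1).
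\]
Hence $\Phi-21\Phi_2\le\varphi_1\le\Theta_s(A)$.

(b) Here $\Phi=\ell\varphi_1$. Put $\alpha(t)=(t+j\pi/\ell)_{j=1}^\ell$, and let $\nu$
be the image of Haar measure on $\T$ under this map. It is invariant, since
$\alpha(t)+\varphi=\alpha(t+\varphi_1)$.

Let $\Pi(t)=\prod_j\sin(t+j\pi/\ell)$. The $\ell+1$ components of
$\Pi(t)c(\alpha(t))$ are homogeneous forms of degree $\ell$ in $(\cos t,\sin t)$.
They are linearly independent because the cotangents have different poles. So they
form a basis of the space of all such forms. This space contains $\cos kt$ and
$\sin kt$ whenever $0\le k\le\ell$ and $k\equiv\ell\pmod2$; call such $k$ admissible.
For admissible $k,k'$ and $\tau\in[0,1]$ we can therefore choose $L$ with
\[
\Pi(t)Lc(\alpha(t))=\big(\sqrt\tau\cos kt,\ \sqrt\tau\sin kt,\
\sqrt{1-\tau}\cos k't,\ \sqrt{1-\tau}\sin k't\big)^\top .
\]
The integrand in \eqref{lowerint} is then constant, and we obtain
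\[
\Theta_s(A)\ge\arccos\big|\tau\cos k\varphi_1+(1-\tau)\cos k'\varphi_1\big| .
\]
If $\Phi\le\frac\pi2$, take $k=\ell$ and $\tau=1$. Otherwise take the admissible
$k'\in\{0,1\}$ and the least admissible $k$ with $k\varphi_1\ge\frac\pi2$. Since
$\varphi_1\le\frac\pi2$, we have $k\varphi_1\le\frac{3\pi}2$. Thus
$\cos k\varphi_1\le0\le\cos k'\varphi_1$, and a suitable $\tau$ gives
$\Theta_s(A)\ge\frac\pi2$.

(c) The second inequality follows from (a). For the first, take any matrix with the
given spectrum and consider one of the integrals in \eqref{genformula}. If $|J|\le1$,
it is at most $\varphi_1\le\Phi-10^{-4}\varphi_1\varphi_2$ by Lemma
\ref{angles}(i),(iv).

Otherwise let $i<j$ be the two smallest elements of $J$. Pass from $\alpha$ to
$\alpha+\varphi_J$ by changing the coordinates $i$ and $j$ together, and then the
remaining coordinates one at a time. In each step, the summands of \eqref{torus} that
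do not move form a subspace $C$. The projector $I-P_C$ is injective on the sum of the
planes whose lines move. We apply Lemma \ref{angles}(i) and integrate first over the
moving coordinates. By Lemma \ref{gap} and Lemma \ref{angles}(iv), the triangle
inequality bounds the integral by
\[
\big(\varphi_i+\varphi_j-10^{-4}\varphi_i\varphi_j\big)
+\sum_{k\in J\setminus\{i,j\}}\varphi_k .
\]
This expression increases in each of its arguments on $[0,\frac\pi2]$, and $|J|\le m$.
Hence it is at most $\Phi-10^{-4}\varphi_1\varphi_2$.
\end{proof}

\section*{Outlook}
\subsection*{The exact value of the gap}
We have not determined $\Theta_s$ exactly when $\varphi_1,\dots,\varphi_m$ include
two different nonzero values and the spectrum is one-sided. The constants $10^{-4}$
and $21$ are not optimized. Already for $s=2$, $d=4$ it would be interesting to know
the coefficient of $\varphi_1\varphi_2$ at small nonresonant angles, which may depend
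on their ratio.

\subsection*{Nonautonomous perturbations}
Theorem \ref{spec} compares autonomous systems only. The semicontinuity of the
angular spectrum under time-dependent perturbations, raised in \cite{BH25}, is not
addressed here.

\section*{Supplementary materials}
\setcounter{section}{0}
\renewcommand{\thesection}{\Roman{section}}

\section{A sum of cotangents -- Proof of Lemma \ref{cauchy}}\label{appI}
Under Haar measure the variables $x_j=\varphi_j\cot\alpha_j$ are independent. They
are Cauchy distributed with scale $\varphi_j$, that is, with density
$\varphi_j/(\pi(\varphi_j^2+x^2))$. Put $F=\sum_jx_j$. Along $t\mapsto\alpha+t\varphi$
we have $\dot x_j=-(\varphi_j^2+x_j^2)$. The direction of the line spanned by $(F,1)$
varies smoothly, also across the poles of $F$, and it turns with speed
\[
h=\sum_jh_j,\qquad h_j=\frac{\varphi_j^2+x_j^2}{1+F^2}.
\]
The integrand in \eqref{lowerint} is thus the distance from
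$\Delta=\int_0^1h(\alpha+t\varphi)\,dt$ to $\pi\Z$. This distance is at least
$\Delta-2(\Delta-\frac\pi2)_+$. By Jensen's inequality and translation invariance,
the integral is at least
\begin{equation}\label{jensen}
\EE h-2\,\EE\big(h-\tfrac\pi2\big)_+\ge\EE h-2\,\EE\big[h\,\mathbf 1_{\{h>\pi/2\}}\big].
\end{equation}

Put $y_j=\sum_{i\ne j}x_i$. The numerator of $h_j$ cancels against the density of
$x_j$, so
\begin{equation}\label{cond}
\EE[h_j\mid x_i,\ i\ne j]=\frac{\varphi_j}\pi\int_\R\frac{dx}{1+(x+y_j)^2}=\varphi_j .
\end{equation}
In particular $\EE h=\Phi$. Next, $x_j^2=(F-y_j)^2\le(1+F^2)(1+y_j^2)$ and
$\sum_i\varphi_i^2\le\frac14$. Hence for every $j$,
\[
h\le\tfrac54+z_j,\qquad z_j=y_j^2+\sum_{i\ne j}x_i^2 .
\]
So $h>\frac\pi2$ implies $z_j>\frac14$, and $z_j$ does not involve $x_j$. A Cauchy
variable $x$ of scale $b$ satisfies
\[
\EE\min(1,4x^2)\le\frac b\pi\int_\R\min(t^{-2},4)\,dt=\frac{8b}\pi .
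\]
The variable $y_j$ is Cauchy with scale $\Phi-\varphi_j$. Therefore
$\PP(z_j>\frac14)\le\EE\min(1,4z_j)\le\frac{16}\pi(\Phi-\varphi_j)$. With
\eqref{cond} we get
\[
2\,\EE\big[h\,\mathbf 1_{\{h>\pi/2\}}\big]\le2\sum_j\varphi_j\,\PP\big(z_j>\tfrac14\big)
\le\frac{64}\pi\Phi_2\le21\Phi_2 .
\]
Inserting this into \eqref{jensen} proves the lemma.\qed

\section{Two independent rotations -- Proof of Lemma \ref{gap}}\label{appII}
\paragraph{A normal form.}
By a singular value decomposition that allows signs, the two planes have orthonormal
bases $(e_1,e_2)$ and $(f_1,f_2)$, oriented like $(u_1,u_1')$ and $(u_2,u_2')$, with
$\langle e_i,f_k\rangle=c_i\delta_{ik}$ and $|c_i|<1$. Put
$\kappa_i=(1-c_i^2)^{1/2}$, $\tilde e_i=\kappa_i^{-1/2}e_i$,
$\tilde f_i=\kappa_i^{-1/2}f_i$ and $g_{ik}=\tilde e_i\wedge\tilde f_k$. Then
\begin{multline*}
2(\tilde e_1\cos x+\tilde e_2\sin x)\wedge(\tilde f_1\cos y+\tilde f_2\sin y)
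=(g_{11}-g_{22})\cos(x+y)+(g_{12}+g_{21})\sin(x+y)\\
+(g_{11}+g_{22})\cos(x-y)+(g_{21}-g_{12})\sin(x-y).
\end{multline*}
The four coefficient vectors are orthogonal. Their squared norms are $2,2p^2,2,2q^2$,
where $p^2=(1-c_1c_2)/(\kappa_1\kappa_2)$ and $q^2=(1+c_1c_2)/(\kappa_1\kappa_2)$.
Since $|c_1c_2|+\kappa_1\kappa_2\le1$, we have $p,q\ge1$. So in orthonormal
coordinates, $v_1(\alpha_1)\wedge v_2(\alpha_2)$ is a positive multiple of
\[
w(x,y)=\big(\cos(x+y),\ p\sin(x+y),\ \cos(x-y),\ q\sin(x-y)\big).
\]
Here $x=x(\alpha_1)$ and $y=y(\alpha_2)$ are increasing homeomorphisms of $\R$ that
commute with translation by $\pi$.

Let $\mu_1,\mu_2$ be the images under these maps of Lebesgue measure divided by $\pi$.
Write $x',y'$ for the coordinates of $\alpha_1+\varphi_1$ and $\alpha_2+\varphi_2$, and
put $t_j=\varphi_j/\pi$. Then $x<x'<x+\pi$ and $\mu_1([x,x'])=t_1$. Every point lies in
$[x,x']$ for a set of $x$ of measure $t_1$. The same holds for $y$ and $t_2$. Below,
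$\int$ without a domain means integration over a period square with respect to
$\mu_1\otimes\mu_2$.

Consider the path $(x,y)\to(x',y)\to(x',y')$. Its image under $w/\|w\|$ consists of
two great circle arcs shorter than $\pi$, and has length
\[
\Lambda=\gamma(w(x,y),w(x',y))+\gamma(w(x',y),w(x',y')).
\]
Lemma \ref{angles}(iv) gives $\int\Lambda=\varphi_1+\varphi_2$. By Lemma
\ref{angles}(ii), the defect $D=\Lambda-\ang(V(\alpha),V(\alpha+\varphi))$ is
nonnegative. We must show that $\int D\ge10^{-4}\varphi_1\varphi_2$. Let $\eps=q/p$, and
let $\eta<\pi$ be the maximum of all steps $x'-x$ and $y'-y$.

\paragraph{Case 1: $\eta\ge8\pi\eps$.}
Suppose that $\eta$ is attained by an $x$-step; the argument for a $y$-step is the
same. One half $I=[z-\frac\eta4,z+\frac\eta4]$ of this step has $\mu_1(I)\le t_1/2$. The
pairs $(x,y)$ with $I\subseteq[x,x']$ and $-z\in[y,y']$ have measure
$(t_1-\mu_1(I))t_2\ge t_1t_2/2$.

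For such a pair, the path passes through points whose coordinate sums are
$-\frac\eta4$ and $\frac\eta4$. There the second component of $w$ has opposite signs
and modulus $p\sin\frac\eta4\ge\frac{p\eta}{2\pi}\ge4q$. The other three components
together have norm at most $(1+q^2)^{1/2}\le\sqrt2\,q$. Since
$\arctan(\sqrt2/4)<\frac\pi8$, the spherical path comes within $\frac\pi8$ of two
antipodal points. Hence $\Lambda\ge\frac{3\pi}4$ and $D\ge\frac\pi4$. We conclude that
$\int D\ge\frac\pi8t_1t_2=\varphi_1\varphi_2/(8\pi)$.

\paragraph{Case 2: $\eta<8\pi\eps$.}
Let $\xi\in\R^4$ be standard Gaussian and put $f=\langle\xi,w\rangle$. Let $N(\xi)$ be
the measure of the set of $(x,y)$ in a period square for which $f$ changes sign on both
legs of the path. In that event $f$ has equal signs at the two ends. So Lemma
\ref{angles}(ii),(iii) gives
\begin{equation}\label{corner}
\int D\ge\int\big[\Lambda-\gamma(w(x,y),w(x',y'))\big]=2\pi\,\EE N(\xi).
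\end{equation}
The function $t\mapsto\PP(|\xi_2|\le t)$ is concave on $[0,\infty)$. Therefore the event
$\Omega=\{|\xi_1|\le\frac13,\ |\xi_2|\le\frac\eps3,\ |\xi_4|\ge1\}$ satisfies
\begin{equation}\label{prob}
\PP(\Omega)\ge0.26^2\cdot0.31\cdot\min(1,\eps)\ge\tfrac1{50}\min(1,\eps).
\end{equation}

Fix $\xi\in\Omega$, and put $R_1=(\xi_1^2+p^2\xi_2^2)^{1/2}$ and
$R_2=(\xi_3^2+q^2\xi_4^2)^{1/2}$. Then $R_1\le\sqrt2\,q/3\le R_2/2$. For suitable
translates $X$ of $x$ and $Y$ of $y$,
\[
f=R_1\cos(X+Y)+R_2\cos(X-Y)=(R_2+R_1)(\cos X\cos Y+\rho\sin X\sin Y),
\]
where $\rho=(R_2-R_1)/(R_2+R_1)\in[\frac13,1]$. The polar angle of
$(\cos X,\rho\sin X)$ has derivative in $[\rho,\rho^{-1}]$. Consequently $f(x,y)$ is a
positive multiple of $\sin(H(x)-y)$, where $H(x+\pi)=H(x)+\pi$ and
$\frac13\le H'\le3$.

The sign of $f$ changes on both legs whenever $H(x)<y<H(x')<y'$. Define the measure
$\nu$ by $\nu(I)=\mu_2(H(I))$. For fixed $x$ the set of these $y$ has measure
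$\min(\nu([x,x']),t_2)$. Thus
\begin{equation}\label{Nmin}
N(\xi)\ge\int_0^\pi\min\big(\nu([x,x']),t_2\big)\,d\mu_1(x).
\end{equation}

Put $n=\max(1,\lfloor\pi/(4\eta)\rfloor)$. For $i\in\Z$, let $I_i$ be the interval with
left endpoint $i\pi/n$ and $\nu(I_i)=t_2$. Its image under $H$ is a $y$-step, so its
length is at most $3\eta$. Let $\nu'$ be the restriction of $\nu$ to $\bigcup_iI_i$. We
claim that $\nu'([x,x'])\le t_2$ for all $x$. If $n\ge2$, the gaps between the $I_i$
have length at least $\eta$, so $[x,x']$ overlaps at most one of them. If $n=1$, then
$\nu'$ has mass $t_2$ per period and $x'-x<\pi$. This proves the claim.

Since $\nu'\le\nu$ and $\nu'$ has mass $nt_2$ per period, \eqref{Nmin} and Fubini's
theorem give
\[
N(\xi)\ge\int_0^\pi\nu'([x,x'])\,d\mu_1(x)=n\,t_1t_2 .
\]
Finally, $n\ge\max(1,\frac\pi{8\eta})\ge1/(64\min(1,\eps))$. Together with
\eqref{corner} and \eqref{prob} this yields
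\[
\int D\ge\frac{2\pi\,t_1t_2}{50\cdot64}=\frac{\varphi_1\varphi_2}{1600\pi}
\ge10^{-4}\varphi_1\varphi_2 .
\]
The lemma follows in both cases.\qed

\end{document}
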